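\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{On the Stability of Single and Triple Vortex Rings at Arbitrarily Weak Interactions in Three-Dimensional Bose-Einstein Condensates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary vortex rings in harmonically trapped Bose-Einstein condensates have been found to be unstable near the linear limit, and to stabilize only at larger chemical potentials. We prove that they can be spectrally stable at arbitrarily small atom number. We first replace the two-mode approximation by an exact reduction, which gives the existence and local uniqueness of states with $k$ parallel rings near the trap ratio $\omega_z/\omega_r=2/k$ and corrects the known bifurcation thresholds. We then determine the full stability diagram near these resonances for $k=1,2,3$. The single ring is stable precisely in a cusp-shaped tongue that issues from the linear limit. With $\delta=2-\omega_z/\omega_r>0$, the tongue lies along $\mu/\omega_r=4+5\delta/6$ and has a width of order $\delta^2$. The triple ring has a similar tongue, while the double ring has none.
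\end{abstract}

\maketitle

\section{Introduction}

Quantized vortex rings (VRs) are among the basic three-dimensional (3D) excitations of a superfluid. They have been observed as decay products of dark solitons, both in atomic Bose-Einstein condensates (BECs)~\cite{anderson} and in Fermi gases~\cite{ku}. A trap can hold one ring at rest, or several parallel ones~\cite{crasovan}. The linear stability of these states is decided by their Bogoliubov-de Gennes (BdG) spectrum, which depends on the chemical potential $\mu$ and on the ratio $\lambda=\omega_z/\omega_r$ of the trap frequencies. We use units with $\omega_r=1$.

For large $\mu$, Horng, Gou and Lin~\cite{horng} predicted from a filament model that the single VR is stable for $1\le\lambda\le2$. Computations support this picture~\cite{robust}, and show that the upper end of the window recedes from $2$ as $\mu$ is lowered~\cite{ticknor}. The opposite, weakly interacting regime was studied by Bisset {\it et al.}~\cite{bisset}. Their two-mode approximation places the birth of the ring at $\mu=4$ for all $\lambda<2$. Numerically they found the ring to be unstable at birth for both $\lambda=1$ and $\lambda=2$, with stabilization for $\mu>5.54$ in the first case. The double ring was unstable throughout the range they examined. For the triple ring at $\lambda=2/3$, Wang {\it et al.}~\cite{wang} found an instability that persisted to their largest $\mu$, and suggested that another trap ratio might remove it. We know of no report of a stable ring near the linear limit.

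Here we show that stability does not require strong interactions. Our main result is that, near the point $(\lambda,\mu)=(2,4)$, the single VR has a purely real BdG spectrum {\it if and only if}
\begin{equation}
\delta=2-\lambda>0\quad\text{and}\quad \mu_-\le\mu\le\mu_+,\qquad
\mu_\pm=4+\tfrac56\delta+c_\pm\delta^2+O(\delta^3),
\label{main}
\end{equation}
where $c_-<c_+$ are explicit constants, $c_-\approx1.0$ and $c_+\approx3.6$. The atom number tends to zero at the tip of this tongue. We prove the analogous statement for the triple ring.

The mechanism lies in the quadrupolar mode, whose squared frequency is a product of two stiffnesses. To first order these are exactly opposite, which makes the ring unstable except along one line, where both vanish. Second-order terms separate the two zeros and open a stable window. A trap with $\lambda=2$ misses this window altogether.

Our tools are classical. Degenerate perturbation theory for the BdG spectrum of dark solitons goes back to Ref.~\cite{feder}, and few-mode descriptions of vortex bifurcations were developed in Ref.~\cite{middel}. Lyapunov-Schmidt reduction and Krein signatures have been used for planar vortices near the linear limit, e.g., in Refs.~\cite{kapitula,garcia}. No simulations are used below. Decimals marked with $\approx$ are rounded values of explicit expressions or series, and no proof depends on them.

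Section~\ref{sec:an} constructs the rings and analyzes their spectra. Section~\ref{sec:diag} assembles the stability diagrams, and Sec.~\ref{sec:con} lists what remains open. The Appendix establishes the sign of one second-order coefficient.

\section{Analytical Considerations}
\label{sec:an}

Stationary states $ue^{-i\mu t}$ of the dimensionless Gross-Pitaevskii equation satisfy
\begin{equation}
(H-\mu+|u|^2)u=0,\qquad H=-\tfrac12\nabla^2+\tfrac12(r^2+\lambda^2z^2).
\label{gpe}
\end{equation}
We set $s=r^2$ and $y=\sqrt{2\lambda}\,z$. Then $H$ is affine in $\lambda$, and its eigenfunctions do not depend on $\lambda$. Its domain ${\cal D}=\{u\in H^2:|{\bf x}|^2u\in L^2\}$ is a Banach algebra contained in $L^\infty$.

Let $G=2^{3/4}e^{-s/2-y^2/4}$, and scale the volume element so that $\int G^2=1$. Then $\int G^4=1$ too, and the physical atom number is $N=(2\pi)^{3/2}\lambda^{-1/2}\|u\|^2$. We write $\av f=\int fG^4$, so that
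\begin{equation}
\av{s^py^{2q}}=\frac{p!\,(2q-1)!!}{2^{p+q}} .
\label{mom}
\end{equation}
The normalized eigenfunctions of $H$, labeled $(n,m,j)$, are $\Lambda_{nm}(s)h_j(y)Ge^{\pm im\varphi}$, with energies $1+2n+m+\lambda(j+\frac12)$. Here
\[
\Lambda_{nm}=\sqrt{n!/(n+m)!}\;s^{m/2}L_n^{(m)}(s),\qquad h_j={\rm He}_j(y)/\sqrt{j!},
\]
in terms of the Laguerre and the probabilists' Hermite polynomials.

Fix $k\ge1$. Three modes play a special role:
\[
a=\Lambda_{10}=1-s,\qquad b=h_k,\qquad \chi=\Lambda_{02}=s/\sqrt2 .
\]
They describe the ring dark soliton, the state with $k$ planar dark solitons, and the quadrupole. The modes $a$ and $\chi$ have energy $E_a=3+\lambda/2$, and $b$ has energy $E_b=1+(k+\frac12)\lambda$. At $\lambda=2/k$ both energies equal $\mu_k=3+1/k$. We define
\[
\delta=E_a-E_b=2-k\lambda,\qquad \nu_c=\mu-E_c\quad(c=a,b),\qquad \epsilon=|\delta|+|\mu-\mu_k|,
\]
as well as $\gamma=\av{b^2}$ and $\beta=\av{b^4}$. All statements below are for sufficiently small $\epsilon$.

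Let $R$ be the inverse of $H-\mu_k$ at $\delta=0$, taken on the complement of its kernel. Second-order terms will be expressed through its matrix elements in the azimuthal sector $m$,
\begin{equation}
[f,f']_m={\rm Re}\int \bar fG^3R(f'G^3)
={\rm Re}{\sum_{n,j}}'\;\frac{\av{\bar f\Lambda_{nm}h_j}\av{f'\Lambda_{nm}h_j}}{2n+m-2+2j/k}.
\label{br}
\end{equation}
The prime omits the terms with zero denominator.

\subsection{Vortex Ring Bifurcation Near the Linear Limit}

\subsubsection{Exact reduction for $k$ rings}

We first prove the following statement.

{\it There is a real symmetric $2\times2$ matrix $\Gamma$, analytic in $(\delta,\mu)$ near $(0,\mu_k)$, with this property. Equation~(\ref{gpe}) has an axisymmetric solution that is small in ${\cal D}$ and is not real up to a constant phase if and only if $\Gamma$ is positive definite. That solution is unique up to phase and complex conjugation. In any fixed large ball, its zero set consists of exactly $k$ coaxial circles with alternating unit circulation.}

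At $\delta=0$, the axisymmetric kernel of $H-\mu_k$ is spanned by $aG$ and $bG$. Let $Q$ project onto its complement. For an arbitrary small symmetric $\Gamma$, we look for real functions $\Phi_c=cG+\Psi_c$, with $\Psi_c=Q\Psi_c$, such that
\begin{equation}
Q(H-\mu+\rho)\Phi_c=0\quad(c=a,b),\qquad \rho=\sum_{c,d}\Gamma_{cd}\Phi_c\Phi_d .
\label{Qeq}
\end{equation}
The implicit function theorem in ${\cal D}$ gives a unique small solution. It is analytic in $(\Gamma,\delta,\mu)$, and $\Psi_c=O(|\Gamma|)$. The matrix ${\cal M}_{cd}=\int\Phi_c(H-\mu+\rho)\Phi_d$ is real and symmetric, and $(H-\mu+\rho)\Phi_d=\sum_c{\cal M}_{cd}\,cG$.

Let $u$ be a small solution with kernel component $wG$, where $w=\alpha_aa+\alpha_bb$. Put $\Gamma_{cd}={\rm Re}(\bar\alpha_c\alpha_d)$. The function $\alpha_a\Phi_a+\alpha_b\Phi_b$ has density $\rho$, so it solves the $Q$-projection of Eq.~(\ref{gpe}). That projection has only one small solution with a given kernel component. Hence $u=\alpha_a\Phi_a+\alpha_b\Phi_b$, and the rest of Eq.~(\ref{gpe}) reads ${\cal M}\alpha=0$.

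Now $u$ fails to be real up to a phase exactly when ${\rm Re}\,\alpha$ and ${\rm Im}\,\alpha$ are independent, i.e., when $\Gamma>0$. In that case ${\cal M}\alpha=0$ is equivalent to ${\cal M}=0$, or
\begin{equation}
\av{\rho_0\,cd}+O(|\Gamma|^2)=\nu_c\delta_{cd},\qquad \rho_0=\sum_{c,d}\Gamma_{cd}\,cd .
\label{Meq}
\end{equation}
The linear part of the left side has the quadratic form $\av{\rho_0^2}$. This is positive definite because $a^2$, $ab$ and $b^2$ are independent. Equation~(\ref{Meq}) therefore has a unique small solution $\Gamma(\delta,\mu)$, which is analytic and has size comparable to $\epsilon$. If $\Gamma>0$, it determines $\alpha$ up to phase and conjugation, and this $\alpha$ gives a solution of Eq.~(\ref{gpe}).

Finally, $\alpha_a$ and $\alpha_b$ are independent over the reals, so $u=0$ exactly where $\Phi_a=\Phi_b=0$. By elliptic regularity, $\Phi_c\to cG$ locally in $C^1$ as $\epsilon\to0$. The common zeros of $a$ and $b$ are the $k$ circles $s=1$, $h_k(y)=0$. They are transversal, with Jacobian $-h_k'$ of alternating sign. This proves the statement.

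\subsubsection{Odd numbers of rings}

For odd $k$, the reflection $y\to-y$ reverses the sign of $\Gamma_{ab}$. Uniqueness then forces $\Gamma={\rm diag}(X,Y)$, and
\[
u=\sqrt X\,\Phi_a+i\sqrt Y\,\Phi_b,\qquad w=\sqrt X\,a+i\sqrt Y\,b ,
\]
with $\Phi_a$ even and $\Phi_b$ odd in $y$. Put $F=|w|^2w$. Equation~(\ref{Qeq}) gives $\Psi_c=-R(|w|^2cG^3)+O(\epsilon^2)$, and so
\begin{equation}
u=wG-R(FG^3)+O(\epsilon^{5/2}).
\label{uexp}
\end{equation}
We insert these expansions in ${\cal M}_{cc}=-\nu_c+\int cG\rho\,\Phi_c=0$ and use $\av{a^2}=\av{a^4}=\frac12$. Up to $O(\epsilon^3)$, the result is
\begin{equation}
\nu_a=\tfrac12X+\tfrac\gamma2Y-g_a,\qquad \nu_b=\tfrac\gamma2X+\beta Y-g_b,\qquad
g_c=[\,|w|^2c,|w|^2c\,]_0+2[c^2w,F]_0 .
\label{nu}
\end{equation}
We will need $(\gamma,\beta)=(\frac12,\frac34)$ for $k=1$, and $(\gamma,\beta)=(\frac5{16},\frac{147}{256})$ for $k=3$. In both cases $X$ and $Y$ increase with $\mu$ at fixed $\delta$.

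\subsubsection{Single vortex ring, $\omega_z\approx2\omega_r$}

For $k=1$, Eq.~(\ref{nu}) gives $X=(8\nu_a-4\delta)/5$ and $Y=(4\nu_a+8\delta)/5$ to first order. The ring thus exists exactly for $\mu$ above a threshold $\mu_{\rm cr}(\delta)$.

For $\delta<0$ the threshold is the curve $Y=0$, on which $\mu_{\rm cr}=4-\frac52\delta+O(\delta^2)$. For $\delta>0$ it is the curve $X=0$. There $Y=2\delta+O(\delta^2)$ and $\nu_a=(\delta+g_b-3g_a)/2+O(\delta^3)$, so that
\begin{equation}
\mu_{\rm cr}=4+c_*\delta^2+O(\delta^3),\qquad
c_*=6\big([y^3,y^3]_0-[ay^2,ay^2]_0-2[a^2y,y^3]_0\big)\approx0.074 .
\label{birth}
\end{equation}
The two-mode thresholds of Ref.~\cite{bisset} are the first-order parts of these formulas.

\subsubsection{Double vortex rings, $\omega_z\approx\omega_r$}

For $k=2$ both modes are even in $y$, and $\Gamma_{ab}$ need not vanish. We again write $X$ and $Y$ for the diagonal entries of $\Gamma$. The overlaps are
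\[
\av{a^3b}=-\tfrac1{8\sqrt2},\qquad \av{a^2b^2}=\tfrac3{16},\qquad \av{ab^3}=\tfrac1{32\sqrt2},\qquad \av{b^4}=\tfrac{41}{64}.
\]
To first order, Eq.~(\ref{Meq}) becomes
\begin{equation}
\Gamma_{ab}=\frac{4X-Y}{12\sqrt2},\qquad \nu_a=\frac{44X+19Y}{96},\qquad \nu_b=\frac{76X+245Y}{384}.
\label{two}
\end{equation}
The boundary $\det\Gamma=0$ corresponds to $X/Y=(37\mp6\sqrt{38})/4$. The thresholds are therefore $\nu_a\approx0.454\,\delta$ for $\delta>0$ and $\nu_a\approx1.982\,|\delta|$ for $\delta<0$. The two-mode values of Ref.~\cite{bisset} are $12\delta/29$ and $8|\delta|/5$. They differ from ours already at first order, because they do not include $\av{a^3b}$ and $\av{ab^3}$.

\subsection{Stability Analysis Near the Linear Limit}

In the azimuthal sector $m\ge0$, the BdG problem for $\xi=({\cal U},{\cal V})^T$ is
\begin{equation}
{\cal H}\xi=\omega\sigma_3\xi,\qquad
{\cal H}=\begin{pmatrix}H_m-\mu+2|u|^2&u^2\\ \bar u^2&H_m-\mu+2|u|^2\end{pmatrix},
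\label{bdg}
\end{equation}
where $H_m$ is the restriction of $H$ and $\sigma_3={\rm diag}(1,-1)$. The sector $-m$ gives the same problem. The spectrum is discrete, and the map $({\cal U},{\cal V})\to(\bar{\cal V},\bar{\cal U})$ sends $\omega$ to $-\bar\omega$. We call $u$ {\it spectrally stable} if all eigenfrequencies $\omega$ are real, for every $m$.

\subsubsection{Location of possible instabilities}

Suppose that $\omega$ is not real. Since ${\cal H}$ is self-adjoint, $(\xi,\sigma_3\xi)=0$, i.e., $\|{\cal U}\|=\|{\cal V}\|$. Because $\|u\|_\infty^2=O(\epsilon)$, the two rows of Eq.~(\ref{bdg}) then place both $\omega$ and $-\omega$ within $O(\epsilon)$ of the spectrum of $H_m-\mu$.

That spectrum is bounded below, so only finitely many values of $m$ and finitely many levels can be involved. Up to the symmetry just noted, it follows that
\begin{equation}
\omega=e+O(\epsilon),\qquad\text{where $e\ge0$ and both $e$ and $-e$ have the form } 2n+m-2+2j/k .
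\label{loc}
\end{equation}
We call such a pair $(m,e)$ a resonance. For $k=1$ and $k=3$, the resonances are $(2,0)$, $(0,0)$, and those listed in Table~\ref{tab}.

\subsubsection{The quadrupolar mode}

The resonance $(m,e)=(2,0)$ involves only the vectors $(\chi G,0)^T$ and $(0,\chi G)^T$. For $\omega$ in a small fixed disc, ${\cal H}-\omega\sigma_3$ is invertible on their complement, and the coupling to that complement is $O(\epsilon)$. Eliminating the complement leaves the analytic matrix
\[
{\cal S}(\omega)=\begin{pmatrix}D-\omega&Z\\ \bar Z&D+\omega\end{pmatrix}+O(\epsilon^2|\omega|),\qquad D,Z=O(\epsilon),
\]
which is singular exactly at the eigenfrequencies in the disc.

The determinant of ${\cal S}$ is real for real $\omega$, by self-adjointness, and is even in $\omega$, by the symmetry $\omega\to-\bar\omega$. The function $\det{\cal S}(\omega)-\det{\cal S}(0)+\omega^2$ is therefore even, vanishes at $\omega=0$, and is $O(\epsilon^2)$ on the disc. By the Schwarz lemma it is $O(\epsilon^2|\omega|^2)$. Rouch\'e's theorem then gives exactly one root in $\omega^2$. This root is real, and
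\begin{equation}
\omega^2=(D^2-|Z|^2)\,\big(1+O(\epsilon^2)\big).
\label{quad}
\end{equation}
The quadrupolar mode is thus stable if and only if $D^2\ge|Z|^2$. To first order,
\begin{equation}
D=-\nu_a+2\av{|w|^2\chi^2},\qquad Z=\av{w^2\chi^2}.
\label{DZ1}
\end{equation}

Now let $k$ be odd. The matrix ${\cal S}(0)$ is analytic in $(\sqrt X,\sqrt Y,\delta,\mu)$. It is unchanged by $u\to-u$ and by $y\to-y$, and the latter sends $u$ to $\bar u$. Hence $Z$ is real, and $D$ and $Z$ are even in both $\sqrt X$ and $\sqrt Y$. They therefore extend to analytic functions of $(\delta,\mu)$ in a full neighborhood of $(0,\mu_k)$.

At second order, Eq.~(\ref{uexp}) adds $-4[\chi^2w,F]_0$ to $D$ and $-2[\chi^2\bar w,F]_0$ to $Z$. The elimination of the complement adds the brackets with $m=2$ in the formulas below. The key point is the pair of identities
\[
2\av{a^2\chi^2}=\av{a^4}=\tfrac12,\qquad 2\av{\chi^2}=\av{a^2}=\tfrac12 .
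\]
With Eq.~(\ref{nu}), they show that {\it the first-order part of $D$ vanishes identically}. Up to $O(\epsilon^3)$ we obtain $D=D_2$ and $Z=\frac14(X-\gamma Y)+Z_2$, where
\begin{align}
D_2&=[\,|w|^2a,|w|^2a\,]_0+2[(a^2-2\chi^2)w,F]_0-4[\,|w|^2\chi,|w|^2\chi\,]_2-[w^2\chi,w^2\chi]_2,\label{D2}\\
Z_2&=-2[\chi^2\bar w,F]_0-4[\,|w|^2\chi,w^2\chi\,]_2 .\label{Z2}
\end{align}
In particular, for every odd $k$,
\begin{equation}
\omega^2=-\tfrac1{16}(X-\gamma Y)^2+O(\epsilon^3).
\label{rate}
\end{equation}
Stability is possible only near the ray $X=\gamma Y$. On that ray $D_2=d_kX^2$ for a constant $d_k$, and the Appendix proves that
\begin{equation}
d_1>0.1,\qquad d_3>0.08 .
\label{dk}
\end{equation}

\subsubsection{The remaining resonances}

We now prove that {\it for $k=1$ and $k=3$, no other resonance produces an instability when $\epsilon$ and $|\gamma Y/X-1|$ are small.}

Suppose otherwise. Then there is a sequence of rings with $\epsilon\to0$ and $\gamma Y/X\to1$, each having a nonreal $\omega$ and a normalized eigenvector $\xi$ at one fixed resonance $(m,e)\neq(2,0)$. Write $(X,Y)=\tau\,(X_0,Y_0)+o(\tau)$. We take $(X_0,Y_0)=(1,2)$ for $k=1$ and $(X_0,Y_0)=(5,16)$ for $k=3$. By Eq.~(\ref{nu}), $(\nu_a,\nu_b)/\tau$ tends to $(1,\frac74)$ and $(5,\frac{319}{32})$, respectively.

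Let $\Pi$ project onto the resonant modes, namely those of energy $\mu_k+e$ in ${\cal U}$ and of energy $\mu_k-e$ in ${\cal V}$ at $\delta=0$. Choose a real reference frequency $\omega_*=e+O(\delta)$, affine in $\lambda$, and set
\[
S=\lim\tau^{-1}\Pi({\cal H}-\omega_*\sigma_3)\Pi,\qquad \Sigma=\Pi\sigma_3\Pi .
\]
Equation~(\ref{bdg}) gives $(1-\Pi)\xi=O(\epsilon)$, and Eq.~(\ref{loc}) shows that $(\omega-\omega_*)/\tau$ is bounded. Along a subsequence, $\xi$ therefore tends to a unit vector $\xi_0$ with $S\xi_0=\sigma\Sigma\xi_0$ for some $\sigma$, and with $\xi_0^\dagger\Sigma\xi_0=0$. Consequently
\begin{equation}
\xi_0^\dagger(S-\sigma_0\Sigma)\xi_0=0\qquad\text{for every real }\sigma_0 .
\label{neutral}
\end{equation}

{\it Resonances with $e>0$.} By Eq.~(\ref{neutral}), it suffices to find one $\sigma_0$ for which $S-\sigma_0\Sigma$ is definite. Each of these resonances has a single ${\cal V}$ mode $f'$ and at most three ${\cal U}$ modes $f$. The matrix $S$ has the form
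\[
S=\begin{pmatrix}{\rm diag}(M_f)&J\\ J^\dagger&K\end{pmatrix},\qquad
\begin{aligned}
M_f&=E_f-\mu-\omega_*+2\av{|w|^2f^2},\\
K&=E_{f'}-\mu+\omega_*+2\av{|w|^2f'^2},\qquad J_f=\av{w^2ff'},
\end{aligned}
\]
where all entries are evaluated at the rescaled values above.

The entries between different ${\cal U}$ modes vanish by parity in $y$, with one exception. The entry between $h_{2k}$ and $\Lambda_{20}$ equals $\frac12(X_0\av{h_{2k}}+Y_0\av{b^2h_{2k}})$. It vanishes because $\av{b^2h_{2k}}=-\gamma\av{h_{2k}}$ for $k=1,3$; see Eq.~(\ref{q}).

The remaining entries follow from Eq.~(\ref{mom}) and are listed in Table~\ref{tab}. Useful intermediate values are $\av{h_j^2}=4^{-j}\binom{2j}{j}$ and
\[
\av{h_3^2h_j^2}=\tfrac5{16},\ \tfrac{11}{32},\ \tfrac{51}{128},\ \tfrac{147}{256},\ \tfrac{759}{2048},\ \tfrac{1245}{4096},\ \tfrac{4351}{16384}\qquad(j=0,\dots,6).
\]
The matrix $S-\sigma_0\Sigma$ is positive definite when every $M_f$ exceeds $\sigma_0$ and
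\begin{equation}
K+\sigma_0>\sum_f\frac{|J_f|^2}{M_f-\sigma_0}.
\label{test}
\end{equation}
This holds in the first six rows of the table. In the last row, $S-3\Sigma={\rm diag}(-\frac{11}{16},-\frac7{32})$ is negative definite. Each row thus contradicts Eq.~(\ref{neutral}).

As a check on the table, the two rows with $\omega_*=\lambda$ satisfy $K=\sum_f|J_f|^2/M_f$. This is required by the exact dipole oscillation at $\omega=\omega_z$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc|cc|ccc|cc}
$k$&$m$&$\omega_*$&${\cal U}$ modes&${\cal V}$ mode&$M_f$&$|J_f|^2$&$K$&$\sigma_0$&Eq.~(\ref{test})\\ \hline
1&0&$\lambda$&$(0,2),(1,1),(2,0)$&$(0,0)$&$\frac38,\ 1,\ \frac98$&$\frac9{32},\ \frac12,\ 0$&$\frac54$&$-\frac14$&$1>0.85$\\
1&1&$1$&$(1,0),(0,1)$&$(0,0)$&$\frac14,\ 0$&$\frac18,\ 0$&$\frac12$&$-\frac18$&$\frac38>\frac13$\\ \hline
3&0&$\lambda$&$(0,4),(1,1)$&$(0,2)$&$\frac{417}{128},\ 3$&$\frac{57963}{4096},\ \frac{15}{16}$&$\frac{149}{32}$&$-\frac12$&$4.15>4.04$\\
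3&0&$2\lambda$&$(0,5),(1,2)$&$(0,1)$&$\frac{253}{256},\ \frac{13}4$&$\frac{1215}{2048},\ \frac{15}{16}$&$\frac{113}{32}$&$0$&$3.53>0.89$\\
3&0&$3\lambda$&$(0,6),(1,3),(2,0)$&$(0,0)$&$-\frac{351}{1024},\ \frac{23}4,\ \frac{219}{32}$&$\frac{1125}{4096},\ \frac{125}{16},\ 0$&$\frac{161}{32}$&$-1$&$4.03>1.58$\\
3&1&$1$&$(1,0),(0,3)$&$(0,0)$&$\frac54,\ 0$&$\frac{25}8,\ 0$&$\frac52$&$-\frac58$&$\frac{15}8>\frac53$\\
3&1&$2\lambda-1$&$(0,2)$&$(0,1)$&$\frac{37}{16}$&$0$&$-\frac{103}{32}$&$3$&--
\end{tabular}
\caption{All resonances with $e>0$ for the single and triple rings, evaluated on the ray $X=\gamma Y$. Modes are labeled by $(n,j)$, and $e$ is the value of $\omega_*$ at $\lambda=2/k$.}
\label{tab}
\end{table}

{\it The resonance $(0,0)$.} Here $S$ is, up to a positive factor, the complexified Hessian in $(\alpha_a,\alpha_b)$ of the reduced energy
\[
\tfrac12\av{|w|^4}-\nu_a|\alpha_a|^2-\nu_b|\alpha_b|^2 .
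\]
This energy is a strictly convex quadratic function of $\Gamma$, with its minimum at ${\rm diag}(X_0,Y_0)$. At $\Gamma>0$, the differential of the map $\alpha\mapsto\Gamma$ vanishes only in the direction of a phase rotation. Hence $S\ge0$, and its kernel is that direction. By Eq.~(\ref{neutral}), $\xi-\kappa\zeta/\|u\|\to0$ for some constant $\kappa\ne0$, where $\zeta=(u,-\bar u)^T$.

Let $\eta=\partial_\mu(u,\bar u)^T$. Equation~(\ref{gpe}) gives ${\cal H}\zeta=0$ and ${\cal H}\eta=\sigma_3\zeta$. Since $\omega\neq0$, these imply first $(\zeta,\sigma_3\xi)=0$ and then $(\eta,\sigma_3\xi)=0$. Both $X$ and $Y$ are comparable to $\epsilon$, so $\|u\|\,\|\eta\|$ is bounded. Therefore
\[
0=\|u\|\,(\eta,\sigma_3\xi)=\kappa\,(\eta,\sigma_3\zeta)+o(1)=\kappa\,\partial_\mu(X+Y)+o(1).
\]
This is impossible, since $\partial_\mu(X+Y)$ has a positive limit by Eq.~(\ref{nu}). All cases are now excluded.

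\section{Stability Diagrams}
\label{sec:diag}

For $k=1$ and $k=3$, Eq.~(\ref{quad}) shows that the quadrupolar mode is stable exactly when $(D+Z)(D-Z)\ge0$. Both factors are analytic in $(\delta,\mu)$. By Eq.~(\ref{nu}), their $\mu$ derivatives at the resonance are $+z_k$ and $-z_k$, where
\[
z_k=\frac{\beta-\gamma+\gamma^2/2}{2\beta-\gamma^2},\qquad z_1=\tfrac3{10},\qquad z_3=\tfrac{159}{538}.
\]
Hence $D+Z$ vanishes on one analytic curve $\mu=\mu_-(\delta)$, and $D-Z$ vanishes on another, $\mu=\mu_+(\delta)$. The product is nonnegative exactly between them.

Both curves are tangent to the line $X=\gamma Y$, and so is the curve $Z=0$. Along that line, to first order,
\begin{equation}
\nu_a=X,\qquad \delta=\Big(\frac\gamma2+\frac\beta\gamma-1\Big)X ,
\label{ray}
\end{equation}
and the bracket is positive. For $\delta<0$ we have $X<0$ between the curves, so no ring exists there. For $\delta>0$, the region between the curves lies inside the domain of existence.

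On the curve $Z=0$ we have $D=d_kX^2+O(\delta^3)$. Equation~(\ref{dk}) then gives
\begin{equation}
\mu_+-\mu_-=\frac{2d_k}{z_k}X^2+O(\delta^3)>0 .
\label{width}
\end{equation}
Between the curves $\gamma Y/X=1+O(\delta)$, so no other resonance is unstable. We have thus proved that, {\it for $k=1$ and $k=3$ and small $\epsilon$, the ring is spectrally stable if and only if $\delta>0$ and $\mu_-(\delta)\le\mu\le\mu_+(\delta)$. This interval has positive length for every small $\delta>0$.}

\subsection{The single vortex ring, $\omega_z\approx2\omega_r$}

For $k=1$, Eq.~(\ref{ray}) gives $X=4\delta/3$ and $Y=8\delta/3$ to first order. The stable rings therefore contain
\[
N=8\pi^{3/2}\delta+O(\delta^2)
\]
atoms in the units of Eq.~(\ref{gpe}). This is twice the number at which the ring is born, and it tends to zero with $\delta$.

To locate the tongue to second order, we insert $Z=0$, i.e., $Y=2X+8Z_2$, in Eq.~(\ref{nu}). This gives $\nu_a=\frac13(4\delta+4g_b-7g_a-10Z_2)+O(\delta^3)$. Using $\mu=4-\delta/2+\nu_a$ and the width~(\ref{width}), we arrive at Eq.~(\ref{main}) with
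\begin{equation}
c_\pm=\frac{16}{27}\,\big(4g_b-7g_a-10Z_2\pm10D_2\big)\Big|_{X=1,\;Y=2}.
\end{equation}
Summing the series~(\ref{br}) with the overlaps of the Appendix gives $d_1\approx0.217$, $c_-\approx1.0$ and $c_+\approx3.6$.

As $\mu$ increases at fixed small $\delta>0$, the ring is born unstable at $\mu_{\rm cr}$, with growth rate $\delta/4+O(\delta^2)$. It becomes stable at $\mu_-$ and loses stability again at $\mu_+$. For $\delta\le0$ it is unstable throughout the neighborhood. At $\delta=0$, Eq.~(\ref{rate}) gives the growth rate $\frac3{10}(\mu-4)$ to leading order, which accounts for the immediate instability seen in Ref.~\cite{bisset}.

The isotropic trap, $\delta=1$, lies far outside the range of our proofs, but it offers a rough check. Truncated at second order, Eqs.~(\ref{birth}) and (\ref{main}) give $\mu_{\rm cr}\approx4.07$ and $\mu_-\approx5.8$. The values computed in Ref.~\cite{bisset} are $4.05$ and $5.54$.

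\subsection{The triple vortex ring, $\omega_z\approx2\omega_r/3$}

For $k=3$ we have $\delta=2-3\lambda$, and Eq.~(\ref{ray}) gives $X=160\delta/159$ to first order. The triple ring is therefore stable precisely in the tongue bounded by
\begin{equation}
\mu_\pm=\tfrac{10}3+\tfrac{89}{106}\,\delta+O(\delta^2),\qquad \delta>0 .
\end{equation}
By Eqs.~(\ref{dk}) and (\ref{width}), its width exceeds $\delta^2/2$ for small $\delta$. At $\lambda=2/3$, the ratio used in Ref.~\cite{wang}, the state is unstable near the linear limit. Any slightly more prolate trap has an interval of $\mu$ in which it is stable.

\subsection{The double vortex ring, $\omega_z\approx\omega_r$}

For $k=2$ the cancellation in $D$ does not occur. We use $\av{a\chi^2}=-\frac18$, $\av b=-1/(2\sqrt2)$ and $\gamma=\frac38$. To first order, Eqs.~(\ref{two}) and (\ref{DZ1}) give
\[
D=\frac{4X-Y}{48},\qquad Z=\frac14\Big(\alpha_a^2+\frac{\alpha_a\alpha_b}{2\sqrt2}+\frac38\alpha_b^2\Big).
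\]
We expand $|Z|^2$ with ${\rm Re}(\bar\alpha_a\alpha_b)=\Gamma_{ab}$ and ${\rm Re}(\bar\alpha_a^2\alpha_b^2)=2\Gamma_{ab}^2-XY$. Equation~(\ref{quad}) then becomes
\begin{equation}
\omega^2=-\frac{656X^2-340XY+71Y^2}{9216}+O(\epsilon^3).
\end{equation}
The numerator is positive definite, since $340^2<4\cdot656\cdot71$. Hence {\it the double ring is unstable for all small $\epsilon$}, whatever the detuning.

\section{Conclusions and Future Challenges}
\label{sec:con}

We have shown that single and triple vortex rings can be spectrally stable at arbitrarily weak interactions, and we have found exactly where this happens near their linear limits. In each case the stable set is a cusp bounded by two analytic curves. The double ring has no such set. The same reduction constructs states with any number of rings and corrects the two-mode bifurcation thresholds.

These results are local, and we have not estimated the size of the neighborhoods in which they hold. It is natural to conjecture that the tongue~(\ref{main}) widens into the large-$\mu$ stability domain of Refs.~\cite{horng,ticknor}. The comparison with the isotropic trap supports this but does not prove it. If so, the upper critical trap ratio is not monotone in $\mu$, since it must return to $2$ as $\mu\to4$.

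Our stability statements are also spectral. The rings have modes of negative energy, so their nonlinear lifetime is a separate question. Finally, Eq.~(\ref{rate}) identifies the only possible location of a tongue for each odd $k\ge5$. Whether the other resonances allow such longer chains to be stable remains open.

\appendix
\section{Positivity of $d_1$ and $d_3$}

We evaluate Eq.~(\ref{D2}) at $X=1$, $Y=1/\gamma$ and $\lambda=2/k$.

\subsection{Overlaps}

The Laguerre generating function gives
\[
\sum_nx^n\av{s^{p+m}L_n^{(m)}}=\frac{2\,(p+m)!\,(1-x)^p}{(2-x)^{p+m+1}} .
\]
For $f=1,\ a,\ a^2,\ a^3,\ a^2-2\chi^2$ and $a(a^2-2\chi^2)$, in this order, it follows that
\[
2^n\av{f\Lambda_{n0}}=1,\quad\frac{n+1}2,\quad\frac{n^2-n+2}4,\quad\frac{n^3-6n^2+11n+2}8,\quad n,\quad\frac{(n-1)^2}2 .
\]
For $f=1,\ a,\ a^2$, we similarly find
\[
\frac{2^n\av{f\chi\Lambda_{n2}}}{\sqrt{(n+1)(n+2)/2}}=\frac14,\quad\frac{n-1}8,\quad p_n,\qquad\text{where } p_n=\frac{(n-1)(n-4)}{16}.
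\]
In the axial direction, $\av{{\rm He}_i{\rm He}_j}=(-1)^{(i-j)/2}(i+j-1)!!/2^{(i+j)/2}$ for even $i+j$. Hence $W_l\equiv\av{h_{2l}}^2=16^{-l}\binom{2l}l$ and $\av{b^2h_{2l}}=\gamma q_l\av{h_{2l}}$, where
\begin{equation}
q_l=1-2l\quad(k=1),\qquad q_l=\tfrac1{15}(1-2l)(3-2l)(5-2l)\quad(k=3).
\label{q}
\end{equation}
For odd $j$ we put $B_j=\av{bh_j}$ and $C_j=\av{b^3h_j}$. The first values are
\begin{align*}
k=1:&\quad B_{1,3}=\tfrac12,\ -\tfrac{\sqrt6}8; & C_{1,3}&=\tfrac34,\ -\tfrac{\sqrt6}{16};\\
k=3:&\quad B_{1,3,5}=-\tfrac{\sqrt6}8,\ \tfrac5{16},\ -\tfrac{7\sqrt5}{64}; & C_{1,3,5}&=\tfrac{3\sqrt6}{128},\ \tfrac{147}{256},\ -\tfrac{15\sqrt5}{1024}.
\end{align*}
By Parseval's identity, $\sum B_j^2$ and $\sum C_j^2$ are $2/\sqrt3$ times the means of $b^2$ and $b^6$ under a Gaussian of variance $1/3$. These means are $\frac13$ and $\frac59$ for $k=1$, and $\frac7{27}$ and $\frac{2165}{6561}$ for $k=3$.

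\subsection{The series for $d_k$}

Let $f_{nl}=(n^3-6n^2+11n+2)/8+(n+1)q_l/2$. Each nonresonant mode contributes to Eq.~(\ref{D2}) the following expression, multiplied by $4^{-n}$ and divided by the denominator in Eq.~(\ref{br}):
\begin{align*}
(n,0,2l):&\quad W_l\,f_{nl}\,\big(f_{nl}+(n-1)^2\big),\\
(n,0,j\text{ odd}):&\quad 2YnB_j\big(\tfrac14(n^2-n+2)B_j+YC_j\big),\\
(n,2,2l):&\quad -\tfrac12(n+1)(n+2)W_l\big(4(p_n+\tfrac14q_l)^2+(p_n-\tfrac14q_l)^2\big),\\
(n,2,j\text{ odd}):&\quad -\tfrac1{32}(n+1)(n+2)(n-1)^2YB_j^2 .
\end{align*}
The modes $(n+1,0,j)$ and $(n,2,j)$ have the same denominator. Combining them, we find $d_k={\rm I}+{\rm II}+{\rm III}$, with
\begin{align*}
{\rm I}&=\sum_{l\ge0}\frac{W_l(1+2q_l)(5+2q_l)}{32(\lambda l-1)},\\
{\rm II}&=\sum_{(n,l)\ne(0,0)}\frac{4^{-n}W_l\,(P_0+P_1q_l-P_2q_l^2)}{2n+2\lambda l},\\
{\rm III}&=\sum_{n\ge1}\ \sum_{j\ {\rm odd}}\frac{n4^{-n}\,(2Y^2B_jC_j+Y\theta_nB_j^2)}{2n-2+\lambda j}.
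\end{align*}
The polynomials in these sums are
\begin{align*}
512P_0&=-3n^6+39n^5-47n^4-155n^3+230n^2+224n-32,\\
64P_1&=(n+2)(4+7n+14n^2-n^3),\\
32P_2&=(n+2)(3n+1),\\
8\theta_n&=4-4n+7n^2-n^3 .
\end{align*}

\subsection{Lower bounds}

Pairs of numbers below refer to $k=1$ and $k=3$, in that order.

{\it The sum} I. The term $l=0$ equals $-21/32$. The only other negative terms are $l=1$ for $k=1$, and $l=1,3$ for $k=3$. Keeping just these gives ${\rm I}>-0.668,\ -0.690$.

{\it The sum} II. For $l=0$ we have $q_0=1$, and
\[
512(P_0+P_1-P_2)=n(256+462n-59n^2-55n^3+39n^4-3n^5).
\]
This is positive for $1\le n\le11$ and exceeds $-3n^6$ for larger $n$. The terms $n\le4$ add up to more than $0.2679$, and those with $n\ge12$ add up to more than $-0.0001$.

For $l\ge1$, the denominator is at least $2\lambda l$. The polynomial $P_0$ is also positive for $1\le n\le11$, and
\[
\sum_n4^{-n}\max(-P_0,0)<0.07,\qquad \sum_n4^{-n}|P_1|<1,\qquad \sum_n4^{-n}P_2=\tfrac14 .
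\]
The terms with $l\ge1$ therefore subtract at most
\[
\frac1{2\lambda}\sum_{l\ge1}\frac{W_l}l\Big(0.07+|q_l|+\frac{q_l^2}4\Big)<0.064,\ \ 0.049 .
\]
Thus ${\rm II}>0.203,\ 0.218$.

{\it The sum} III. We have $\theta_n>0$ for $n\le6$. The $\theta_n$ terms with $n\le3$ and $j\le k$ contribute more than $0.091,\ 0.180$. Since $Y\sum B_j^2<1$, those with $n\ge7$ subtract less than $0.001$.

The rest of III equals $2Y^2\sum_jB_jC_jT_j$, where $T_j=\sum_{n\ge1}n4^{-n}/(2n-2+\lambda j)$ decreases with $j$. We have $T_k=1/6$, and $T_1<0.436$ for $k=3$. The terms $j\le k$ therefore contribute at least $0.5,\ 0.455$. The term $j=k+2$ is positive. For $j\ge k+4$, the Parseval sums give
\[
\sum B_j^2<0.042,\ 0.049;\qquad \sum C_j^2<0.056,\ 0.047;
\]
and we have $T_{k+4}<0.041,\ 0.080$. By the Cauchy-Schwarz inequality, these terms subtract less than $0.016,\ 0.079$. Thus ${\rm III}>0.574,\ 0.555$.

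Adding the three bounds gives $d_1>0.109$ and $d_3>0.083$, which proves Eq.~(\ref{dk}).

\end{document}
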